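\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{claim}{Claim}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\widehat{\mathcal O}}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\hol}{\mathrm{hol}_0}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Tangential vector fields and stability groups]{Tangential holomorphic vector fields and stability groups at an infinite type point in $\CC^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a smooth real hypersurface in $\CC^{n+1}$ which a complex hypersurface meets at a single point, with contact of infinite order. Assuming neither analyticity nor pseudoconvexity, we prove that the stability group at this point embeds in $U(n)$, and that the tangential holomorphic vector fields vanishing there are unitary rotations in a common system of formal coordinates. A field is holomorphically linearizable under Bruno's condition, and examples in $\CC^3$ show that some arithmetic condition is needed.
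\end{abstract}
\maketitle

\section{Introduction}

Let $(M,p)$ be a germ of a smooth real hypersurface in $\CC^{n+1}$ with defining function $\rho$. We call a holomorphic vector field $H$ \emph{tangent} to $M$ when
\[
\re (H\rho)=0\quad\text{on } M .
\]
The germs of such fields with $H(p)=0$ form a real Lie algebra $\hol(M,p)$. Their flows lie in the \emph{stability group} $\Aut(M,p)$, which consists of the germs of biholomorphisms that fix $p$ and preserve $M$.

These objects are tied to the conjecture of Greene and Krantz \cite{GK}, according to which an orbit of the automorphism group of a smoothly bounded pseudoconvex domain never accumulates at a point of infinite type in the sense of D'Angelo \cite{D}. Indeed, if a one-parameter group of automorphisms extends past the boundary and has an orbit converging to $p$, then its generator belongs to $\hol(M,p)$. Kim and Yoccoz \cite{KY} treated contractions in every dimension. The general question was raised in \cite{KN,N}.

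\begin{problem}
Describe $\hol(M,p)$ when $M$ is not Levi-flat and $p$ is of infinite type.
\end{problem}

The answers obtained in \cite{BJS,KN,N,NCM,HN} concern $\CC^2$ and rest on the phase portraits of vector fields in one complex variable. Here we keep the two geometric hypotheses of the main theorem of \cite{N}, discard its analyticity hypothesis, and describe $\hol(M,p)$ in every dimension. We also treat the whole stability group, including the elements that belong to no flow.

The results are stated in Section \ref{S2}. Section \ref{S3} contains three lemmas on flat functions, which replace the one-variable phase portraits. We study the stability group in Section \ref{S4} and the vector fields in Section \ref{S5}. The examples are constructed in Section \ref{S6}, and Appendix A contains two lemmas on groups.

\section{Main results}\label{S2}

We use coordinates $(w,z)\in\CC\times\CC^n$, $n\geq 1$, in which the $\mathcal C^\infty$-smooth germ $(M,0)$ is given by
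\begin{equation}\label{def}
\rho(w,z)=\re w+P(z)+F(z,\im w)=0,
\end{equation}
with $P(0)=0$, $dP(0)=0$, $F(z,0)\equiv 0$ and $dF(0,0)=0$.

\begin{define}
A $\mathcal C^\infty$-smooth real function germ $P$ at $0\in\CC^n$ is \emph{admissible} if
\begin{itemize}
\item[(P1)] $P(z)>0$ for $z\neq 0$, and
\item[(P2)] $P$ is flat at $0$, that is, it vanishes there to infinite order.
\end{itemize}
We call $(M,0)$ admissible if it has an equation \eqref{def} with $P$ admissible.
\end{define}

Thus $X:=\{w=0\}$ has contact of infinite order with $M$, and $M\cap X=\{0\}$.

We recall what is known for admissible germs in $\CC^2$. Kim and Ninh \cite{KN} showed that a non-zero $H\in\hol(M,0)$ is a rotation in $z$ if the Taylor series of $\frac{\partial F}{\partial t}(z,0)$ has no harmonic terms. For real-analytic $F$, Ninh \cite[Theorem 1]{N} proved that, after a change of the variable $z$, either $M$ is rotationally symmetric or it belongs to an explicit family $M(a,\alpha,p,q)$, with $H$ a multiple of an explicit field $H^{a,\alpha}$. For general $F$, Ninh, Chu and Mai \cite{NCM} obtained the bound $\dim\hol(M,0)\leq 1$. Stability groups were computed for the two families above in \cite{N1}, and studied for $F\equiv0$ in \cite{HN}. Kol\'a\v{r}, Kossovskiy and Lamel \cite{KKL} classified the fields tangent to real-analytic Levi-nonflat hypersurfaces in $\CC^2$; such hypersurfaces are never admissible.

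To state our first theorem, let $\lambda\in\mathbb R^n\setminus\{0\}$, put $\lambda_0=0$, and let $\varepsilon_k$ be the least non-zero value of $|\alpha\cdot\lambda-\lambda_b|$ for $\alpha\in\mathbb N^n$, $|\alpha|\leq 2^k$, $0\leq b\leq n$. \emph{Bruno's condition} on $\lambda$ is $\sum_k 2^{-k}\log(1/\varepsilon_k)<+\infty$. It holds for almost every $\lambda$, and whenever the $\lambda_b$ are commensurable or all have the same sign.

\begin{theorem}\label{T1}
Let $(M,0)\subset\CC^{n+1}$ be admissible.
\begin{itemize}
\item[(a)] There is a system of formal holomorphic coordinates in which every $H\in\hol(M,0)$ has the form
\begin{equation}\label{rot}
H=\sum_{b,c=1}^n a_{bc}\,z_c\frac{\partial}{\partial z_b},\qquad \Lambda(H):=(a_{bc})\in\mathfrak u(n).
\end{equation}
\item[(b)] If $\mathfrak h\subset\hol(M,0)$ and $\Lambda(\mathfrak h)$ is the Lie algebra of a closed subgroup of $U(n)$, then all elements of $\mathfrak h$ have the form \eqref{rot} in one system of holomorphic coordinates.
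\item[(c)] If $\Lambda(H)$ has eigenvalues $i\lambda_1,\ldots,i\lambda_n$ and $\lambda$ satisfies Bruno's condition, then $H=\sum_b i\lambda_bz_b\,\partial/\partial z_b$ in some holomorphic coordinates.
\end{itemize}
\end{theorem}

Parts (a) and (b) give at once the following sharp bound.

\begin{corollary}\label{C1}
If $(M,0)$ is admissible, then $\dim_{\mathbb R}\hol(M,0)\leq n^2$. Equality holds if and only if $M$ has an equation $\rho(w,|z|)=0$ in some holomorphic coordinates.
\end{corollary}

\begin{remark}
For $n=1$, the hypersurfaces $M(a,\alpha,p,q)$ of \cite{N} therefore become rotationally symmetric once $w$ may be changed too. In fact the field $H^{a,\alpha}=\frac{e^{\alpha w}-1}{\alpha}a(z)\partial_w+iz\partial_z$ annihilates $\frac{1-e^{-\alpha w}}{\alpha}\exp\big(i\int_0^z a(\zeta)\zeta^{-1}d\zeta\big)$.
\end{remark}

The next consequence excludes parabolic and hyperbolic flows.

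\begin{corollary}\label{C2}
Let $\Omega\subset\CC^{n+1}$ be a bounded domain such that $(\partial\Omega,0)$ is admissible. If the generator of a one-parameter subgroup of $\Aut(\Omega)$ extends to an element of $\hol(\partial\Omega,0)$, then the subgroup has a fixed point in $\Omega$, and its orbits are relatively compact in $\Omega$.
\end{corollary}

Our second theorem concerns the stability group. For $f\in\Aut(M,0)$, let $\Lambda(f)$ be the restriction of $df(0)$ to the complex tangent space $\{w=0\}$.

\begin{theorem}\label{T2}
If $(M,0)$ is admissible, then $\Lambda\colon\Aut(M,0)\to GL(n,\CC)$ is injective, and its image is conjugate to a subgroup of $U(n)$.
\end{theorem}

In particular, automorphisms are determined by their $1$-jets. At other points of infinite type even $2$-jets may be insufficient \cite{Ko}.

The last theorem shows that the coordinates in Theorem \ref{T1}(a) cannot always be taken convergent when $n\geq2$. For single automorphisms, divergence occurs already in $\CC^2$.

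\begin{theorem}\label{T3}
{\rm (a)} Let $\lambda\in\mathbb R^n$ satisfy $\alpha\cdot\lambda\neq0$ for all $\alpha\in\mathbb N^n\setminus\{0\}$ and
\[
\liminf_{|\alpha|\to\infty}|\alpha\cdot\lambda|^{1/|\alpha|}=0 .
\]
Then there are an admissible pseudoconvex $(M,0)\subset\CC^{n+1}$ and a field $H\in\hol(M,0)$, with eigenvalues $0,i\lambda_1,\ldots,i\lambda_n$, which is not holomorphically linearizable. If $n=2$, then moreover $\hol(M,0)=\mathbb RH$.

{\rm (b)} Let $|\zeta|=1$, where $\zeta$ is not a root of unity and $\liminf_{q\to\infty}|\zeta^q-1|^{1/q}=0$. Then there are an admissible pseudoconvex $(M,0)\subset\CC^2$ and an $f\in\Aut(M,0)$ with $\Lambda(f)=\zeta$ which is not holomorphically linearizable.
\end{theorem}

For each $n\geq2$ one may take $\lambda=(1,\ldots,1,-\theta)$, where $\theta>0$ is irrational and sufficiently well approximated by rationals.

\begin{remark}
The sphere shows that (P2) cannot be omitted from Theorems \ref{T1} and \ref{T2}. Nor can (P1) be weakened to $P\geq0$: for $n\geq2$, $F\equiv 0$ and $P=e^{-1/|z_1|^2}$, the algebra $\hol(M,0)$ has infinite dimension.
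\end{remark}

\begin{remark}
Two questions are not settled here. First, under (P1), condition (P2) is equivalent to D'Angelo infinite type when $n=1$ but is stronger when $n\geq 2$, and we do not know whether D'Angelo infinite type suffices. Second, we do not know whether every element of $\Aut(M,0)$ is formally linearizable.
\end{remark}

\begin{remark}[Notations]
We write $\lesssim$ for an inequality up to a constant factor, and $\BB_r$ for the ball $\{|z|<r\}$. By $\BB$ we mean a small fixed closed ball centered at $0$ on which the given germs are defined. The ring $\CC[[w,z]]$ is denoted by $\OO$ and its maximal ideal by $\mm$. Finally,
\[
\Sigma:=\{s\in\CC\colon \re s=1/2,\ |\im s|\leq 1\}.
\]
\end{remark}

\section{Functions vanishing to infinite order}\label{S3}

In this section $P$ is admissible, $\kappa$ is a smooth complex-valued function with $\kappa(0)=1/2$, and $S:=P/\kappa$. By (P1), the sets $\{z\in\BB\colon P(z)\leq\delta\}$ shrink to the origin as $\delta\to0$. We begin with a several-variable relative of \cite[Lemma 1]{HN}.

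\begin{lemma}\label{L1}
Let $g\colon(\CC^n,0)\to(\CC^n,0)$ be holomorphic. If $P(g(z))/P(z)\to c>0$ as $z\to0$, then $c\geq1$.
\end{lemma}

\begin{proof}
Suppose that $c<1$. We may assume $c/2\leq (P\circ g)/P\leq c'<1$ on $\BB\setminus\{0\}$. For small $\delta$ the set $\{z\in\BB\colon P\leq\delta\}$ is mapped into itself, and the iterates $g^k$ tend to $0$ uniformly on it. By the Schwarz lemma there is $k$ with $|g^k(z)|\leq|z|/2$ near $0$. For a small fixed $z\neq0$ and every $\ell$, (P2) now gives
\[
(c/2)^{ki}P(z)\leq P(g^{ki}(z))\leq C_\ell\, 2^{-i\ell},\qquad i=1,2,\ldots
\]
This is false when $\ell$ is large.
\end{proof}

\begin{lemma}\label{L2}
Let $\mathcal F$ be a finite set of pairs $(g,m)$ of holomorphic germs $g\colon(\CC^n,0)\to(\CC^n,0)$ and $m\colon(\CC^n,0)\to(\CC,1)$ such that
\begin{equation}\label{cocycle}
S\circ g=m\,S\,\big(1+O(\sqrt P)\big).
\end{equation}
Given $(g_1,m_1),\ldots,(g_k,m_k)\in\mathcal F$, put $G_0=\mathrm{id}$ and
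\[
G_i=g_i\circ\cdots\circ g_1,\qquad \psi_i=\sum_{l=1}^i(\log m_l)\circ G_{l-1}.
\]
Then, for every $\epsilon>0$, each Taylor coefficient of $G_k$ and of $\psi_k$ at $0$ is $O(k^\epsilon)$, uniformly in the choice of the sequence.
\end{lemma}

\begin{proof}
Choose $\BB$ so that $|\kappa-1/2|\leq1/4$ on $\BB$ and so that, with principal logarithms,
\begin{equation}\label{logs}
\log (S\circ g)=\log S+\log m+O(\sqrt P)\quad\text{on }\BB\setminus\{0\}
\end{equation}
for all $(g,m)\in\mathcal F$. Put $E=\{z\in\BB\colon P\leq k^{-2}\}$ and $r_i=k^{-\epsilon}(1-\frac{i}{2k})$. For large $k$, each $g$ maps $E$ into $\BB$. We show by induction that $G_i$ is defined on $\BB_{r_i}$ and maps it into $E$, for $0\leq i\leq k$. The constants below do not depend on $i$, $k$ or the sequence.

For $i=0$ the assertion follows from (P2). Assume it for all indices smaller than $i$. Then $G_i$ and $\psi_i$ are holomorphic on $\BB_{r_{i-1}}$, and $G_i$ takes values in $\BB$ there. We sum \eqref{logs} along the orbit. There are at most $k$ errors, each $O(1/k)$, so
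\begin{equation}\label{sum}
\log (S\circ G_i)=\log S+\psi_i+O(1)\quad\text{on }\BB_{r_{i-1}}\setminus\{0\}.
\end{equation}
Since $\arg S$ is bounded, $|\im\psi_i|\lesssim1$. The gradient estimate for harmonic functions gives $|\nabla\psi_i(z)|\lesssim(r_{i-1}-|z|)^{-1}$. As $\psi_i(0)=0$, it follows that $|\psi_i|\lesssim\log 2k$ on $\BB_{r_i}$. The real part of \eqref{sum} then yields $P\circ G_i\leq Ck^CP$ on $\BB_{r_i}$. By (P2), this is at most $k^{-2}$ for large $k$, which closes the induction.

Thus $G_k=O(1)$ and $\psi_k=O(\log k)$ on the ball of radius $k^{-\epsilon}/2$. Their coefficients of degree $\nu$ are $O(k^{\nu\epsilon}\log k)$ by the Cauchy estimates, and $\epsilon$ is arbitrary.
\end{proof}

\begin{lemma}\label{L3}
Let $j\geq1$. Let $A$ be a holomorphic function and $B$ a holomorphic vector field near $0\in\CC^n$. If
\begin{equation}\label{key}
\re\Big[\Big(\frac{s}{\kappa}\Big)^j\Big(\frac{BP}{P}-sA\Big)\Big]=O\big(|B|+\sqrt P\big)
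\end{equation}
uniformly for $s\in\Sigma$ and small $z\neq0$, then $A\equiv0$ and $B\equiv0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Put $\beta=BP/P$. Since $s+\bar s=1$, the left side of \eqref{key} is the real part of
\[
\kappa^{-j}\big((\beta-A)s^{j+1}+\beta s^j\bar s\big).
\]
This real part is a homogeneous polynomial in $(s,\bar s)$. The quotient $s/\bar s$ takes infinitely many values on $\Sigma$, so each coefficient is $O(|B|+\sqrt P)$. The coefficient of $s^{j+1}$ is $\kappa^{-j}(\beta-A)/2$. That of $s^j\bar s$ is $\kappa^{-j}\beta/2$ if $j\geq2$, and $\re(\beta/\kappa)$ if $j=1$. In both cases
\begin{equation}\label{two}
\beta=A+O\big(|B|+\sqrt P\big),\qquad |\re A|\lesssim|z||A|+|B|+\sqrt P .
\end{equation}
In particular, $\beta$ is bounded.

\smallskip\noindent
{\bf Step 2.} We show that
\begin{equation}\label{small}
|B(z)|\leq o(1)\,|A(z)|+P(z)^{1/4}\qquad(z\to0).
\end{equation}
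Let $z_0\neq 0$ be small, put $\delta=P(z_0)$, and assume $|B(z_0)|>\delta^{1/4}$. Let $E=\{z\in\BB\colon P\leq\delta^{1/2}\}$ and $\eta=\max_E|z|$, so that $\eta\to0$ as $z_0\to0$. Let $\varphi$ be the complex integral curve of $B$ with $\varphi(0)=z_0$. Denote by $R$ the radius of the largest disc $|t|<R$ on which $\varphi$ exists and takes values in $E$. It is finite by Liouville's theorem. With $d(t)=R-|t|$, the Cauchy estimates give
\begin{equation}\label{cauchy}
|B\circ\varphi|\leq\frac{\eta}{d},\qquad R\leq\frac{\eta}{|B(z_0)|}\leq\eta\,\delta^{-1/4},\qquad\sqrt{P\circ\varphi}\leq\delta^{1/4}\leq\frac\eta d .
\end{equation}
The curve $\varphi$ extends past the closed disc, and it omits $0$ because $\beta$ is bounded. By the maximality of $R$, we have $P(\varphi(t_*))=\delta^{1/2}$ for some $t_*$ with $|t_*|=R$.

Let $\mu=\sup_{|t|<R} d(t)|A(\varphi(t))|$. From \eqref{two} and \eqref{cauchy} we get $|\re A\circ\varphi|\lesssim\eta(\mu+1)/d$, and hence $|(A\circ\varphi)'|\lesssim\eta(\mu+1)/d^2$. Integration along radii gives $\mu\leq R|A(z_0)|+C\eta(\mu+1)$. For small $\eta$ this implies $\mu\lesssim R|A(z_0)|+\eta$. Therefore
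\[
|\nabla\log (P\circ\varphi)|=2|\beta\circ\varphi|\lesssim\min\Big\{1,\frac{R|A(z_0)|+\eta}{d}\Big\}.
\]
We integrate from $0$ to $t_*$ and use $R\leq\delta^{-1/4}$:
\[
\tfrac12\log(1/\delta)\lesssim 1+\big(R|A(z_0)|+\eta\big)\log(1/\delta).
\]
For small $z_0$ this forces $R|A(z_0)|\gtrsim1$. Then $|B(z_0)|\leq\eta/R\lesssim\eta|A(z_0)|$, which proves \eqref{small}.

\smallskip\noindent
{\bf Step 3.} Suppose that $A(0)\neq0$. By \eqref{small} and \eqref{two}, $B(0)=0$ and $\beta\to A(0)$. The time-one map $g$ of $-B/A(0)$ then satisfies $(P\circ g)/P\to e^{-2}$, contrary to Lemma \ref{L1}.

Suppose next that $A$ vanishes at $0$ to a finite order $\nu\geq1$. Then $\re A=o(|z|^\nu)$ by \eqref{two} and \eqref{small}. This is impossible, since a non-constant holomorphic polynomial cannot have zero real part.

Hence $A\equiv0$. By \eqref{small}, $B$ is flat, and so $B\equiv0$.
\end{proof}

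\section{Proof of Theorem \ref{T2}}\label{S4}

We shall only use that $d\rho(0)=d(\re w)$ and that $P=\rho(0,\cdot)$ is admissible. Put $\kappa(z)=\rho_w(0,z)$ and $S=P/\kappa$, so that
\begin{equation}\label{taylor}
\rho(w,z)=P(z)+2\re(\kappa(z)w)+O(|w|^2),\qquad\kappa(0)=1/2 .
\end{equation}
Since $P$ is smooth and non-negative, $|\nabla P|\lesssim\sqrt P$ near $0$.

Following \cite{KN}, we test the invariance of $M$ at points where $w$ has the size of $P(z)$. For $s\in\Sigma$, \eqref{taylor} gives $\rho(-sS(z),z)=O(P^2)$. By adjusting $\re w$ we obtain a point
\begin{equation}\label{test}
(w,z)\in M,\qquad w=-sS(z)+O\big(P(z)^2\big).
\end{equation}
Let $f=(f_0,f')\in\Aut(M,0)$. The proof consists of four claims.

\begin{claim}\label{c1}
One has $f(X)=X$. Hence
\[
f(w,z)=\big(w\,m(z)+O(w^2),\ g(z)+O(w)\big)
\]
with $m(0)\neq0$ and $g'(0)=\Lambda(f)$.
\end{claim}

\begin{proof}[Proof of the claim]
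As $|\rho\circ f|\lesssim|\rho|$, the function $\rho(f(0,z))$ is flat. So is $P(f'(0,z))$. If $f_0(0,z)\not\equiv0$, then \eqref{taylor} shows that its lowest homogeneous part has zero real part. This is impossible because $f_0(0,0)=0$.
\end{proof}

\begin{claim}\label{c2}
The pair $(g,m)$ satisfies \eqref{cocycle}, and $m(0)=1$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $P(g(z))=\rho(f(0,z))\lesssim P(z)$. At the point \eqref{test}, $f'=g(z)+O(P)$, so $P(f')=P(g(z))+O(P^{3/2})$ by the gradient bound. The equation $\rho\circ f=0$ thus reads
\[
P\circ g=2\re\big(s\,(\kappa\circ g)\,mS\big)+O(P^{3/2}).
\]
Taking $s=\frac12$ and $s=\frac12+i$, we get $(\kappa\circ g)\,mS=P\circ g+O(P^{3/2})$, which is \eqref{cocycle}. In particular $(P\circ g)/P\to m(0)$. Hence $m(0)>0$, and $m(0)\geq1$ by Lemma \ref{L1}. The same applies to $f^{-1}$, so $m(0)=1$.
\end{proof}

\begin{claim}\label{c3}
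The operators $h\mapsto h\circ g$ and $h\mapsto m\cdot(h\circ g)$, which $f$ induces on $\OO/(w)$ and on $(w)/(w^2)$, are diagonalizable on jets of every finite order.
\end{claim}

\begin{proof}[Proof of the claim]
In the notation of Lemma \ref{L2}, the pair attached to a composition of $k$ automorphisms is $(G_k,e^{\psi_k})$. We apply that lemma to $f$ and to $f^{-1}$. On a space of jets, the $k$-th powers of both operators are then $o(|k|)$ as $k\to\pm\infty$. So the eigenvalues have modulus one, and there is no non-trivial Jordan block.
\end{proof}

\begin{claim}\label{c4}
If $\Lambda(f)$ is the identity, then $f=\mathrm{id}$.
\end{claim}

\begin{proof}[Proof of the claim]
The operators of Claim \ref{c3} are now unipotent, so $g=\mathrm{id}$ and $m\equiv1$. If $f\neq\mathrm{id}$, there are $j\geq1$ and $(A,B)\not\equiv0$ such that
\begin{equation}\label{lead}
f-\mathrm{id}=\big(w^{j+1}A(z)+O(w^{j+2}),\ w^jB(z)+O(w^{j+1})\big).
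\end{equation}
At the point \eqref{test} we have $\rho_w=\kappa+O(P)$, $\rho_z=P_z+O(P)$ and $P_z=O(\sqrt P)$. Moreover $|f-\mathrm{id}|^2\lesssim P^{j+1}(|B|+P)$ there. Taylor's formula applied to $\rho\circ f-\rho=0$ gives
\begin{equation}\label{first}
\re\big[w^j(\kappa wA+BP)\big]=O\big(P^{j+1}(|B|+\sqrt P)\big).
\end{equation}
Replacing $w$ by $-sP/\kappa$ changes the left side by $O(P^{j+3/2})$. After division by $P^{j+1}$ we obtain \eqref{key}, and Lemma \ref{L3} gives the contradiction $(A,B)\equiv0$.
\end{proof}

Thus $\Lambda$ is injective. By Claim \ref{c2} and Lemma \ref{L2}, its image satisfies the hypothesis of Lemma \ref{A1} in Appendix A. This proves Theorem \ref{T2}. \hfill$\Box$

\section{Proof of Theorem \ref{T1}}\label{S5}

\subsection{A single vector field}
Let $H\in\hol(M,0)$ be non-zero, and let $\phi_t\in\Aut(M,0)$, $t\in\mathbb R$, be its flow. By Section \ref{S4}, $H$ is tangent to $X$. After a linear change of $z$ which does not depend on $H$, the linear part $\Lambda(H)$ of $H|_X$ is a non-zero element of $\mathfrak u(n)$. Let $i\lambda_1,\ldots,i\lambda_n$ be its eigenvalues. The remaining eigenvalue of $H$ is $i\lambda_0=0$, by Claim \ref{c2}.

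Write $H=L+N$ for the Jordan decomposition of $H$. Here $L$ and $N$ are commuting formal vector fields, respectively semisimple and nilpotent on each $\OO/\mm^k$. Our aim is to prove that $N=0$.

For $\nu\in\mathbb R$, let $\Pi_\nu$ be the spectral projection of $\OO$ onto $\ker(L-i\nu)$. After a linear change which keeps $w$, we may assume that each $z_b$ is an eigenvector of the linear part of $L$. In the formal coordinates
\[
\hat w=\Pi_0w,\qquad\hat z_b=\Pi_{\lambda_b}z_b
\]
we have $L=\sum_b i\lambda_b\hat z_b\,\partial/\partial\hat z_b$. Also $(\hat w)=(w)$, because the ideal $(w)$ is invariant under $H$. Claim \ref{c3}, applied to $\phi_1$, shows that $N$ acts as zero on $\OO/(w)$ and on $(w)/(w^2)$. Consequently
\begin{equation}\label{N}
N=N_0\,\hat w\frac{\partial}{\partial\hat w}+\sum_{b=1}^nN_b\frac{\partial}{\partial\hat z_b},
\end{equation}
where every monomial $\hat w^l\hat z^\alpha$ of $N_b$, $0\leq b\leq n$, satisfies $l\geq1$ and $\alpha\cdot\lambda=\lambda_b$.

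Suppose that $N\neq0$. We would like to argue as in Claim \ref{c4}, but $N$ may diverge, and a formal identity at $0$ does not detect $P$. We therefore look for a manifold of periodic points along which the jets of $N$ converge and to which a leading part of $N$ is tangent.

\begin{claim}\label{c5}
There are numbers $\omega_0=0$, $\omega=(\omega_1,\ldots,\omega_n)\in[0,\infty)^n$, $d\geq0$ and $T>0$ such that
\begin{itemize}
\item[(i)] $\omega_b=0$ for some $b\geq1$, and $e^{i\lambda_bT}=1$ whenever $\omega_b=0$;
\item[(ii)] $\alpha\cdot\omega\geq d+\omega_b$ for every monomial $\hat w^l\hat z^\alpha$ of $N_b$, $0\leq b\leq n$;
\item[(iii)] equality holds for some monomial of some $N_a$ with $\omega_a=0$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the claim]
Fix an injective $\mathbb Q$-linear map from $\sum_b\mathbb Q\lambda_b$ into $\mathbb Q^n$, regarded as a subset of Euclidean space, and let $v_b$ be the image of $\lambda_b$. A monomial $\hat w^l\hat z^\alpha$ of $N_b$ satisfies $\sum_r\alpha_rv_r=v_b$. We attach to it the number $\sum_r\alpha_r|v_r|-|v_b|\geq0$. Only finitely many such numbers lie in a bounded interval. Let $d$ be the least one, attained in $N_a$.

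Take $c=a$ if $\lambda_a\neq0$, and otherwise let $c$ be any index with $\lambda_c\neq0$. Put
\[
\omega_b=|v_b|-\langle v_b,v_c\rangle/|v_c|\geq0 .
\]
Then $\omega_0=\omega_a=\omega_c=0$. The number attached to a monomial of $N_b$ equals $\alpha\cdot\omega-\omega_b$, which gives (ii) and (iii). If $\omega_b=0$, then $v_b$ is proportional to $v_c$, so $\lambda_b\in\mathbb Q\lambda_c$. Hence a period $T$ as in (i) exists.
\end{proof}

We split $z=(x,y)$, where $x$ collects the variables with $\omega_b=0$. Let $z''$ collect the variables with $e^{i\lambda_bT}\neq1$; all of them belong to $y$.

\begin{claim}\label{c6}
For each $J\geq2$ there are holomorphic coordinates $(\tilde w,\tilde z)$, equal to $(w,z)$ to first order and with $X=\{\tilde w=0\}$, having the following property. Delete from the coefficients of \eqref{N} all monomials of degree at least $J$ in $(\hat w,\hat z'')$, and replace $(\hat w,\hat z)$ by $(\tilde w,\tilde z)$. The resulting vector field $V$ converges, and
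\begin{equation}\label{approx}
\re(V\rho)=O\big((|\tilde w|+|\tilde z''|)^J\big)\quad\text{on }M .
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
The ideal $I=(\hat w,\hat z'')\subset\OO$ is invariant under $L$ and $N$. Consider the ring
\[
\mathcal R=\CC[[w,z,\bar w,\bar z]]/(I,\bar I)^J\supset\OO/I^J .
\]
On $\mathcal R$, the pull-back $U=\phi_T^*$ is the product of the commuting operators $e^{T(L+\bar L)}$ and $e^{T(N+\bar N)}$. The first multiplies each monomial in the formal coordinates by a constant which depends only on the exponents of $\hat z''$ and its conjugate. So it is diagonalizable with finitely many eigenvalues. The operator $N+\bar N$ is nilpotent, since it raises the order in $(w,\bar w)$. Thus $U$ satisfies a polynomial equation, and the two factors are its semisimple and unipotent parts. It follows that the eigenprojections $\pi_\zeta$ of the first factor are polynomials in $U$, and that
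\begin{equation}\label{poly}
N+\bar N=q(U)\quad\text{on }\mathcal R
\end{equation}
for some polynomial $q$.

On $\OO/I^J$ we have
\[
\Pi_\nu=\frac1T\int_0^Te^{-i\nu t}e^{tL}\pi_{e^{i\nu T}}\,dt=\frac1T\int_0^Te^{-i\nu t}\phi_t^*\,e^{-tN}\pi_{e^{i\nu T}}\,dt .
\]
The last expression is a finite linear combination of the operators $\int_0^Te^{-i\nu t}t^l\phi_{t+kT}^*\,dt$. These preserve convergence and divisibility by $w$. Hence there are convergent germs $\tilde w\in(w)$ and $\tilde z_b$ which are congruent to $\hat w$ and $\hat z_b$ modulo $I^J$. They form a coordinate system, and $\tilde w,\tilde z''$ generate $I$ by Nakayama's lemma.

The field $H-\sum_bi\lambda_b\tilde z_b\,\partial/\partial\tilde z_b$ is holomorphic. Its coefficients are congruent modulo $I^J$ to $\tilde wN_0(\tilde w,\tilde z)$ and $N_b(\tilde w,\tilde z)$. So $V$ is a subseries of this field, and it converges. Moreover $V-N$ takes values in $I^J$.

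Since $\phi_T^*h-h\in I$ for all $h\in\OO$, the map $\phi_T$ fixes the manifold $W=\{\tilde w=0,\ \tilde z''=0\}$ pointwise. For a smooth function $h$, put
\[
Dh=(V+\bar V)h-q(\phi_T^*)h .
\]
If $h$ is a polynomial in $(w,z,\bar w,\bar z)$, then $Dh$ is real-analytic on a neighborhood of $0$ independent of $h$. By \eqref{poly}, it vanishes to order $J$ along $W$. The $(J-1)$-jet of $Dh$ at a point of $W$ depends only on the $J$-jet of $h$ at that point. Hence $Dh$ vanishes to order $J$ along $W$ for every smooth $h$. We take $h=\rho$. As $q(\phi_T^*)\rho=0$ on $M$, we obtain \eqref{approx}.
\end{proof}

\begin{claim}\label{c7}
The assumption $N\neq0$ is contradictory.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $\sigma>0$ so that every positive $\omega_b$ is at least $\sigma$ and no number $\alpha\cdot\omega$ lies in $(d,d+\sigma)$. Let $N_b^d$ be the sum of the monomials of $N_b$ with $\alpha\cdot\omega=d$. It is a polynomial in $y$ of degree at most $d/\sigma$, and it vanishes if $\omega_b>0$. By Claim \ref{c5}(iii), there is a vector $y^0$ with $N_a^d(w,x,y^0)\neq0$. We can therefore write
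\begin{align*}
N_0^d(w,x,y^0)&=w^jA(x)+O(w^{j+1}),\\
\sum_{b\geq1,\ \omega_b=0}N_b^d(w,x,y^0)\frac{\partial}{\partial z_b}&=w^jB(x)+O(w^{j+1}),
\end{align*}
with $j\geq1$ and $(A,B)\neq0$.

Apply Claim \ref{c6} with $J\geq(j+2)(1+d/\sigma)$, and drop the tildes. The monomials that define $A$ and $B$ have degree at most $j+1+d/\sigma<J$ in $(w,y)$. So they occur in $V$, and $A$ and $B$ converge.

The function $p(x)=\rho(0,x,0)$ is admissible on the space of the variables $x$, which has positive dimension. Put $\kappa(x)=\rho_w(0,x,0)$. For small $x\neq0$, set
\[
\tau=p(x)^{(j+2)/\sigma},\qquad y_b=\tau^{\omega_b}y^0_b .
\]
Then $|y|\lesssim\tau^\sigma=p^{j+2}$ and $p^J\leq\tau^dp^{j+2}$. As in \eqref{test}, for each $s\in\Sigma$ there is a point $(w,x,y)\in M$ with $w=-sp/\kappa+O(p^2)$. At this point, a convergent series whose monomials all satisfy $\alpha\cdot\omega\geq d+\sigma$ is $O(\tau^dp^{j+2})$. Hence the components of $\tau^{-d}V$ in the directions $w$, $x$ and $y$ are respectively
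\[
w^{j+1}A(x)+O(p^{j+2}),\qquad w^jB(x)+O(p^{j+1}),\qquad O(p^{j+2}).
\]
Also $\rho_w=\kappa+O(p)$, $\rho_x=p_x+O(p)$ and $p_x=O(\sqrt p)$ there. Dividing \eqref{approx} by $\tau^d$, we obtain \eqref{first} with $p$ in place of $P$. As in Claim \ref{c4}, Lemma \ref{L3} gives $(A,B)=0$, a contradiction.
\end{proof}

\subsection{End of the proof}
(a) The map $H\mapsto\Lambda(H)$ is injective, so $\mathfrak g=\hol(M,0)$ is isomorphic to a subalgebra of $\mathfrak u(n)$ and is reductive. By Claim \ref{c7}, each element of $\mathfrak g$ is diagonalizable on each $\mm/\mm^k$. A finite-dimensional representation of a reductive Lie algebra is completely reducible if the center acts by semisimple operators \cite[Ch.~I, \S6]{Bou}. Hence all the maps $\mm/\mm^{k+1}\to\mm/\mm^k$ split equivariantly. Composing the splittings, we get an equivariant section $\mm/\mm^2\to\mm$. Moreover, $\mm/\mm^2$ is the sum of the trivial module $\CC w$ and a complement on which $\mathfrak g$ acts through $\Lambda$. The section carries a basis adapted to this sum to the required coordinates.

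(b) This is Lemma \ref{A2} in Appendix A.

(c) Bruno's theorem \cite{Br} (see also \cite{Ma}) states that a holomorphic vector field which is formally equivalent to a diagonal linear field, with eigenvalues satisfying Bruno's condition, is holomorphically equivalent to it. Resonances are allowed. By (a), the theorem applies to $H$. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{C2}]
Let $H$ be the generator. Since $H=L$, its coefficients generate the ideal $(\hat z_b\colon\lambda_b\neq0)$ of $\OO$. By Nakayama's lemma, this ideal is generated by the functions $Hz_b=i\lambda_bz_b+\cdots$ with $\lambda_b\neq0$. The same then holds in the ring of convergent germs. So the zero set of $H$ is a complex manifold whose tangent space at $0$ contains the $w$-axis. It meets both sides of $\partial\Omega$, and hence $H$ has a zero in $\Omega$. The isotropy group of a point of a bounded domain is compact, by H.~Cartan's theorem, and the corollary follows.
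\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

We use approximation by conjugation, in the manner of Anosov and Katok \cite{AK}, together with a choice of signs that goes back to Cremer \cite{Cr}. The conjugacies will converge smoothly on $\{\re w\leq0\}$ and diverge on the other side.

Both parts are proved together. In (a), let $L=\sum_b i\lambda_bz_b\,\partial/\partial z_b$. In (b), let $n=1$ and $R(w,z)=(w,\zeta z)$. The multi-index $\alpha$ runs through a sequence realizing the lower limit in the hypothesis. For $k\geq1$, put
\[
\psi=\pm e^{k|\alpha|w}z^\alpha,\qquad E=\frac{\partial}{\partial w}-k\sum_bz_b\frac{\partial}{\partial z_b},\qquad\gamma_c(w,z)=\big(w+c\psi,\ e^{-kc\psi}z\big).
\]
Since $E\psi=0$, the maps $\gamma_c$, $c\in\CC$, form a group of automorphisms of $\CC^{n+1}$ preserving $\psi$. One computes
\[
(\gamma_1)_*L=L+i(\alpha\cdot\lambda)\psi E,\qquad\gamma_1\circ R\circ\gamma_1^{-1}=R\circ\gamma_{\zeta^\alpha-1}.
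\]
Fix $k$ and let $|\alpha|\to\infty$. On any compact set $|\psi|\leq C^{|\alpha|}$, so these expressions tend locally uniformly to $L$ and to $R$. In addition, $\gamma_1\to\mathrm{id}$ with all derivatives on
\[
K=\{\re w\leq0,\ |w|\leq1,\ |z|\leq1/2\}.
\]

Let $h_0=\mathrm{id}$ and $h_k=h_{k-1}\circ\gamma_1$, where $\gamma_1$ is formed with $k$, a multi-index $\alpha_k$ and a sign. Put $H_k=(h_k)_*L$ in (a) and $f_k=h_k\circ R\circ h_k^{-1}$ in (b). We can choose $2\leq|\alpha_1|<|\alpha_2|<\cdots$ so that, for either sign,
\[
\|h_k-h_{k-1}\|_{\mathcal C^k(K)}\leq2^{-k},
\]
and so that $|H_k-H_{k-1}|\leq2^{-k}$, respectively $|f_k-f_{k-1}|\leq2^{-k}$, on the ball of radius $k$. As $h_{k-1}=\mathrm{id}+O(|z|^2)$, the entire functions $u_k=w\circ h_k^{-1}$ satisfy
\[
u_k=u_{k-1}\mp e^{k|\alpha_k|w}z^{\alpha_k}+O\big(|z|^{|\alpha_k|+1}\big).
\]
We choose the sign so that the coefficient $c_k(w)$ of $z^{\alpha_k}$ in $u_k$ satisfies
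\begin{equation}\label{big}
|c_k(k^{-1/2})|\geq e^{\sqrt k\,|\alpha_k|}.
\end{equation}

\smallskip\noindent
{\bf The hypersurface.} The limits $H=\lim H_k$ and $f=\lim f_k$ are entire, with linear parts $L$ and $R$. The limit $h=\lim h_k$ is smooth on $K$ and holomorphic in its interior, and $dh(0)=\mathrm{id}$. We extend it to a smooth diffeomorphism germ at $0$. On $K$, it conjugates $L$ to $H$, respectively $R$ to $f$.

Near $0$, the convex hypersurface $M_0=\{\re w+e^{-1/|z|^2}=0\}$ lies in $K$ and is invariant under all rotations in $z$. So $M=h(M_0)$ is smooth and pseudoconvex, and $H\in\hol(M,0)$, respectively $f\in\Aut(M,0)$. The map $z\mapsto h(0,z)$ is a uniform limit of holomorphic maps. Hence $h(X)$ is the graph $w=\theta(z)$ of a holomorphic function $\theta=O(|z|^2)$. This graph meets $M$ only at $0$, with contact of infinite order. After $w$ is replaced by $w-\theta(z)$, the germ $(M,0)$ is admissible.

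\smallskip\noindent
{\bf Divergence.} We return to the coordinates of the construction. The Taylor coefficients of $h_k$ and $u_k$ stabilize. They define a formal conjugacy $\hat h$ and a formal series $u=w\circ\hat h^{-1}$ with $u(w,0)=w$. The coefficient of $z^{\alpha_k}$ in $u$ is $c_k(w)$, so $u$ diverges, by \eqref{big} and the Cauchy estimates.

By hypothesis, the only formal first integrals of $L$, or of $R$, are the series in $w$. So those of $H$, or of $f$, are the series $\chi(u)$. A holomorphic linearization would provide a convergent first integral $v=\chi(u)$ with $\chi'(0)\neq0$. Then $\chi(w)=v(w,0)$ would converge, and so would $u=\chi^{-1}(v)$. This contradiction shows that $H$ and $f$ are not holomorphically linearizable.

Finally, let $n=2$ in (a), so that $\lambda_1/\lambda_2$ is irrational. Write $\mathfrak u(2)=\mathfrak t\oplus\mathfrak p$, where $\mathfrak t$ consists of the diagonal and $\mathfrak p$ of the off-diagonal matrices. The operator $\mathrm{ad}\,L$ vanishes on $\mathfrak t$ and is irreducible on $\mathfrak p$. A subalgebra strictly containing $\mathbb RL$ therefore contains $\mathfrak t$ or $\mathfrak p$. In the second case it also contains $\mathbb RL+[\mathfrak p,\mathfrak p]=\mathfrak t$. So if $\hol(M,0)\neq\mathbb RH$, then Theorem \ref{T1}(b), applied to $\Lambda^{-1}(\mathfrak t)$, would linearize $H$. Hence $\hol(M,0)=\mathbb RH$. \hfill$\Box$

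\section*{Appendix A}

\subsection*{A.1. Linear groups of slow growth}

\begin{lemma}\label{A1}
Let $G\subset GL(n,\CC)$ be a group. Suppose that, for each finite $\mathcal F\subset G$, the products of $k$ elements of $\mathcal F$ have norm $o(\sqrt k)$ uniformly. Then $G$ preserves a positive definite Hermitian form.
\end{lemma}

\begin{proof}
The hypothesis gives $|\det g|=1$ on $G$. Let $\mathcal F\subset G$ be finite and contain the identity. For a Hermitian matrix $Q$, let $\Phi(Q)$ be the mean of the matrices $g^*Qg$, $g\in\mathcal F$. Then $\|\Phi^k\|=o(k)$, so the Jordan form of $\Phi$ shows that its powers are bounded. The Ces\`aro means of $\Phi^k(\mathrm{Id})$ thus have a limit point $Q\geq 0$, and $\Phi(Q)=Q$.

The function $\log\det$ is strictly concave on positive definite matrices. Concavity gives $\det Q\geq1$, so $Q>0$. Strict concavity and $\Phi(Q)=Q$ then force the matrices $g^*Qg$, $g\in\mathcal F$, to coincide. Hence $Q$ is invariant under $\mathcal F$.

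Now choose $\mathcal F$ so that its space of invariant Hermitian forms has the least possible dimension. Every form in that space is invariant under all of $G$.
\end{proof}

\subsection*{A.2. Compact groups}
The following is the classical averaging argument of H.~Cartan and Bochner.

\begin{lemma}\label{A2}
Let $(M,0)$ be admissible and let $\mathfrak h\subset\hol(M,0)$. If $\Lambda(\mathfrak h)$ is the Lie algebra of a compact connected group $G\subset U(n)$, then all elements of $\mathfrak h$ have the form \eqref{rot} in one system of holomorphic coordinates.
\end{lemma}

\begin{proof}
The group $G$ is generated by its one-parameter subgroups, so $G\subset\Lambda(\Aut(M,0))$. By Theorem \ref{T2}, $g\mapsto f_g:=\Lambda^{-1}(g)$ is a well-defined homomorphism. Let $\phi^1,\ldots,\phi^r$ be the flows of a basis of $\mathfrak h$. For $g$ near the identity we have $f_g=\phi^1_{t_1}\circ\cdots\circ\phi^r_{t_r}$, where $(t_1,\ldots,t_r)$ is a chart of $G$. Finitely many translates of a compact neighborhood in this chart cover $G$. Hence the maps $f_g$ are defined on a common neighborhood of $0$ and depend continuously on $g$.

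With respect to the Haar probability measure, put $\Psi=\int_G df_g(0)^{-1}\circ f_g\,dg$. Then $d\Psi(0)=\mathrm{id}$ and $\Psi\circ f_g=df_g(0)\circ\Psi$. The linear maps $df_g(0)$ preserve $w$, by Claims \ref{c1} and \ref{c2}. Taking an invariant complement of $\{w=0\}$ as the $w$-axis, we bring them to the form $(w,z)\mapsto(w,gz)$.
\end{proof}

\end{document}
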